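# Riesz energy with a bounded cutoff: limit distribution, second-order asymptotics and discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodachov, Hardin and Saff showed that a hypersingular Riesz energy can be truncated at distance $C_NN^{-1/d}$ without changing the limit distribution of its minimizers, provided $C_N\to\infty$. We show that a suitable bounded cutoff suffices, for the same sets and weights. On closed smooth manifolds we also find the exact cost of truncation, a power-saving error term for the minimal energy, and power-saving discrepancy bounds. For $d<s<d+2/3$ we determine the second term of the untruncated minimal energy. On the sphere it is the term predicted by Brauchart, Hardin and Saff.

## 1. Introduction

Throughout, $s>d$, and
$$\alpha=s-d,\qquad q=1+s/d>2,\qquad L=N^{1/d}.$$

As in [BHS14], $A\subset\mathbb R^p$ is a compact $(\mathcal H_d,d)$-rectifiable set whose $d$-dimensional Minkowski content equals $\mathcal H_d(A)>0$. The weight $w:A\times A\to[0,\infty]$ is a symmetric *CPD weight*. This means that $w$ is continuous at $\mathcal H_d$-almost every point of the diagonal, bounded below by a positive constant near the diagonal, and bounded on closed sets missing the diagonal.

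We assume that $d\mu=w(x,x)^{-d/s}d\mathcal H_d$ is nonzero, and multiply $w$ by a constant so that $\mu(A)=1$. For an $N$-point set $X_N\subset A$, we write $\nu_N$ for its normalized counting measure.

### Known results

The minimum of $\sum_{x\ne y}w(x,y)|x-y|^{-s}$ over $N$-point subsets of $A$ is $(C_{s,d}+o(1))N^{q}$, where $0<C_{s,d}<\infty$ depends only on $s$ and $d$. Asymptotic minimizers satisfy $\nu_N\to\mu$ weakly. This is the *poppy-seed bagel theorem* [HS05, BHS08, BHS14].

The main theorem of [BHS14] says that both conclusions survive the insertion of a cutoff $\Phi(|x-y|/r_N)$, provided $r_NN^{1/d}\to\infty$. The radius $r_N$ may depend on $(x,y)$. The number of interacting pairs is then superlinear in $N$.

Hardin, Saff and Vlasiuk [HSV20, HSV22] obtained the limit distribution $\mu$ with $O(N)$ terms by keeping the $k$ nearest neighbours of each point. Their functional is not a pair potential and is not differentiable at ties. Their argument uses scale invariance, which a bounded radial cutoff destroys.

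None of these theorems has an error term. For $d<s<d+2$, Brauchart, Hardin and Saff [BrHS12] predicted that the second term of the minimal energy on $\mathbb S^d$ is $V_s(\mathbb S^d)N^2$, where
$$V_s(\mathbb S^d)=2^{d-s-1}\frac{\Gamma((d+1)/2)\,\Gamma((d-s)/2)}{\sqrt\pi\,\Gamma(d-s/2)}$$
is the analytic continuation of the continuous energy. For $d\ge2$, their upper and lower bounds already differ in the leading term. Discrepancy bounds for minimizers on the sphere are known for $s\le d$; see [DG03, MM21]. I know of no earlier rate of convergence on $\mathbb S^d$ for $s>d\ge2$, either for the energy or for the distribution.

### New results

Fix a continuous nonincreasing $\Phi:[0,\infty)\to[0,1]$, of class $C^2$ on $(0,\infty)$, such that
$$\Phi(0)=1,\qquad \Phi=0\text{ on }[1,\infty),\qquad |t\Phi'(t)|+|t^2\Phi''(t)|\le Ct^b\quad\text{for some }b>\alpha.$$
An example is $(1-t^b)_+^3$. This class is smaller than that of [BHS14], but it contains the cutoff used in the computations there.

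Put $\rho(x,y)=w(x,y)^{-1/s}|x-y|$, $f_R(t)=\Phi(t/R)t^{-s}$ and $f_\infty(t)=t^{-s}$. For $\#X=N$ define
$$H_R(X)=\frac1N\sum_{x\ne y\in X}f_R(L\rho(x,y)),\qquad h_R(N)=\inf_{X\subset A,\ \#X=N}H_R(X).$$
Then $N^qH_R$ is the truncated energy of [BHS14] with radius $r_N(x,y)=RN^{-1/d}w(x,y)^{1/s}$, and $N^qH_\infty$ is the untruncated energy.

**Theorem 1 (a bounded cutoff suffices).** There are a function $c(R)$ and a set $G\subset(0,\infty)$, depending only on $s,d,\Phi$, such that
$$0\le C_{s,d}-c(R)\le CR^{-\alpha},\qquad |[R,2R]\setminus G|\le CR^{1-\alpha}\qquad(R\ge1),$$
and the following hold for all $A$ and $w$ as above.

(a) For every fixed $R>0$, $h_R(N)\to c(R)$.

(b) Suppose $H_R(X_N)\to c(R)$. If $R\in G$, then $\nu_N\to\mu$. For every sufficiently large $R$, each weak limit point of $\nu_N$ has the form $\tau\mu$ with $\|\tau-1\|_\infty\le CR^{-\alpha}$.

(c) Fix any $P>0$. Let $(X_N,R_N)$ minimize
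$$R^{\alpha}H_R(X)+PR^{-2d}\tag{1}$$
over all $N$-point sets $X\subset A$ and all $R>0$, up to an error $o(1)$. Then $R_N$ stays in a compact subset of $(0,\infty)$, and $\nu_N\to\mu$.

Thus $G$ has density one, and its complement has finite measure if $s>d+1$. The set $G$ is not explicit, but (c) avoids it at the cost of one extra scalar variable.

If $w$ and $R$ are bounded, with $R$ bounded away from zero, then any $X$ with $H_R(X)=O(1)$ has only $O(N)$ interacting pairs. Indeed, divide $\mathbb R^p$ into cubes of side $\delta/L$, with $\delta$ small and fixed. The energy bound gives $\sum_Q\#(X\cap Q)^2=O(N)$, and each cube interacts with boundedly many others.

For the quantitative results we use the *smooth setting*: $d\ge2$, $A$ is a compact connected $C^\infty$ submanifold of dimension $d$ without boundary, and $w$ is smooth and positive. Define
$$\kappa=\int_{\mathbb R^d}\frac{1-\Phi(|v|)}{|v|^{s}}\,dv,\qquad
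V=\lim_{\varepsilon\to0}\Big(\iint_{\rho\ge\varepsilon}\rho^{-s}d\mu\,d\mu-\int_{v\in\mathbb R^d,\,|v|\ge\varepsilon}|v|^{-s}dv\Big).$$
The limit exists for $\alpha<2$ (Section 4). For a positive continuous symmetric function $\zeta$, let $H_{R\zeta}$ and $h_{R\zeta}$ be defined with $R\zeta(x,y)$ in place of $R$. The choice $\zeta=w^{-1/s}$ gives the constant radius $r_N=RN^{-1/d}$.

**Theorem 2 (energy).** In the smooth setting the following hold.

(a) $h_R(N)=c(R)+O(L^{-2/3}\log L)$, locally uniformly in $R\in(0,\infty)$.

(b) Without truncation,
$$h_\infty(N)=C_{s,d}+\begin{cases}(V+o(1))L^{-\alpha},&\alpha<2/3,\\ O(L^{-2/3}\log L),&\alpha\ge2/3.\end{cases}$$

(c) If $R_N\to\infty$ and $R_N=o(L)$, then
$$h_\infty(N)-h_{R_N\zeta}(N)=(\kappa+o(1))\,R_N^{-\alpha}\int\zeta(x,x)^{-\alpha}d\mu(x).$$

Letting $R_N$ grow slowly in (c) gives $C_{s,d}-c(R)\sim\kappa R^{-\alpha}$. So the first bound in Theorem 1 is sharp for $d\ge2$.

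**Corollary.** For $d\ge2$ and $d<s<d+2$, the minimal unweighted $s$-energy of $N$ points on $\mathbb S^d$ is
$$\frac{C_{s,d}}{\mathcal H_d(\mathbb S^d)^{s/d}}N^{1+s/d}+V_s(\mathbb S^d)N^2+O\big(N^{1+\frac sd-\frac2{3d}}\log N\big).$$

The error is $o(N^2)$ for $s<d+2/3$, which proves the prediction of [BrHS12] in that range. We do not settle it for $d+2/3\le s<d+2$.

Let $\partial_\varepsilon B$ denote the set of points of $A$ within distance $\varepsilon$ of both $B$ and $A\setminus B$.

**Theorem 3 (discrepancy).** In the smooth setting, let $B\subset A$ be a Borel set with $\mu(\partial_\varepsilon B)\le\Lambda\varepsilon$ for all $\varepsilon>0$. Then
$$|\nu_N(B)-\mu(B)|\le C(1+\Lambda)\delta_N,$$
with $C$ independent of $B$ and $N$, in each of these cases.

(i) $X_N$ minimizes $H_R$ for a fixed $R\in G$, and $\delta_N=L^{-1/3}\sqrt{\log L}$.

(ii) $(X_N,R_N)$ minimizes (1), and $\delta_N=L^{-1/3}\sqrt{\log L}$.

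(iii) $X_N$ minimizes $H_{R_N\zeta}$ with $1\le R_N\le\infty$, and $\delta_N=L^{-\min(\alpha,1)/3}\sqrt{\log L}+R_N^{-\alpha/2}$.

In particular, these bounds apply to the spherical cap discrepancy.

Below, $C$ and $c_0$ denote positive constants that may change from line to line, and $N$ is large.

## 2. Periodic configurations

Call a locally finite set $Y\subset\mathbb R^d$ *periodic* if it is invariant under $t\mathbb Z^d$ for some $t>0$. Its energy per unit volume is
$$u_Y(R)=t^{-d}\sum_{x\in Y\cap[0,t)^d}\ \sum_{y\in Y\setminus\{x\}}f_R(|x-y|).$$
For $0<R\le\infty$, let $e_R(\tau)$ be the infimum of $u_Y(R)$ over periodic $Y$ of density $\tau\ge0$. Set $c(R)=e_R(1)$. The function $c$ is finite and nondecreasing, and dilation gives
$$e_R(\tau)=\tau^q\,c(R\tau^{1/d}).\tag{2}$$
In particular, $e_R$ is nondecreasing.

For finite $Z\subset\mathbb R^d$ write $E_R(Z)=\sum_{x\ne y}f_R(|x-y|)$. If $R<\infty$ and $Z$ lies in a cube of side $t$, then repeating $Z$ with period $t+R$ gives
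$$E_R(Z)\ge(t+R)^d\,e_R\big(\#Z/(t+R)^d\big).\tag{3}$$

For $R<\infty$ the function $e_R$ is convex, by the classical juxtaposition argument [Fi64]. Fill a fraction $\sigma$ of a large cube with a periodic set of density $\tau_1$, and the rest with one of density $\tau_0<\tau_1$. Leave gaps of width $R$ and repeat periodically. By monotonicity,
$$e_R(\tau)\le(1-\sigma)e_R(\tau_0)+\sigma e_R(\tau_1)\qquad\text{whenever }\tau<(1-\sigma)\tau_0+\sigma\tau_1.$$
Letting $\sigma$ decrease to the value that gives equality of densities proves convexity. Hence $e_R$ and $c$ are continuous.

**Lemma 4.** If $Y$ is periodic of density one and $u_Y(1)\le c(\infty)+1$, then
$$u_Y(\infty)-u_Y(R)+R|u_Y'(R)|+R^2|u_Y''(R)|\le CR^{-\alpha}\qquad(R\ge1).\tag{4}$$
Moreover $c(\infty)=C_{s,d}$, and $0\le C_{s,d}-c(R)\le CR^{-\alpha}$ for $R\ge1$.

*Proof.* Let $n_Y(t)$ be the average number of other points within distance $t$ of a point of $Y$. Choose $t_0>0$ with $\Phi(t_0)\ge1/2$. The energy bound gives $n_Y(t)\le Ct^s$ for $t\le t_0$.

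Consequently the number of points in a randomly translated cube of diameter $t_0$ has bounded $L^2$ norm. By the triangle inequality, for $t\ge t_0$ the number of points in a randomly translated cube of side $2t$ has second moment at most $Ct^{2d}$. That second moment is at least $t^dn_Y(t)$. Hence $n_Y(t)\le C\min(t^s,t^d)$ for all $t>0$.

The left side of (4) is at most $C\int\min(1,(t/R)^b)\,t^{-s}\,dn_Y(t)$. Since $b>\alpha$, summing over dyadic intervals proves (4). Applying (4) to near-minimizers gives $c(\infty)-c(R)\le CR^{-\alpha}$.

Restricting periodic sets to large cubes shows that $c(\infty)\ge C_{s,d}$. Applying (3) to Riesz minimizers in a cube of volume $N$ shows that $c(R)\le C_{s,d}$ for finite $R$. Now let $R\to\infty$. ∎

Let $G$ be the set of $R\in(0,\infty)$ for which there are $\theta\in\mathbb R$ and $\gamma>0$ with
$$e_R(\tau)\ge c(R)+\theta(\tau-1)+\gamma(\tau-1)^2\qquad(\tau\ge0).\tag{5}$$

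**Lemma 5.** $|[T,2T]\setminus G|\le CT^{1-\alpha}$ for $T\ge1$.

*Proof.* We may assume that $T$ is large. Put $\varepsilon=T^{-\alpha}$ and $I=(1/2,2^{d+1})$. By (2) and Lemma 4, for $\tau\in I$,
$$F(\tau):=e_T(\tau)-C_{s,d}\tau^q=\inf_Y\ \tau^q\big(u_Y(T\tau^{1/d})-C_{s,d}\big),$$
where the infimum may be restricted to periodic $Y$ of density one with $C_{s,d}\le u_Y(\infty)\le C_{s,d}+C\varepsilon$.

By (4), each function under the infimum has $C^2(I)$ norm at most $C\varepsilon$. So $F$ is $C\varepsilon$-Lipschitz and $F-C\varepsilon\tau^2$ is concave. Therefore $F''$ is a measure of total variation at most $C\varepsilon$ on $I$.

Let $4\gamma_0=\inf_I(C_{s,d}\tau^q)''>0$. By the Hardy–Littlewood weak-type inequality, every $\tau_0\in[1,2^d]$ outside a set of measure $C\varepsilon$ satisfies $|F''|(I')\le2\gamma_0|I'|$ for all intervals $I'\subset I$ containing $\tau_0$. For these intervals $e_T''(I')\ge2\gamma_0|I'|$. Integrating,
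$$e_T(\tau)-e_T(\tau_0)-e_T'(\tau_0)(\tau-\tau_0)\ge\gamma_0(\tau-\tau_0)^2\qquad(\tau\in I).$$
The left side is convex and grows like $C_{s,d}\tau^q$ with $q>2$. So the inequality holds on all of $[0,\infty)$ with a smaller positive constant. By (2), this says that $T\tau_0^{1/d}\in G$. ∎

## 3. Proof of Theorem 1

Fix $R<\infty$ and let $e_R^*(\theta)=\sup_{\tau\ge0}(\theta\tau-e_R(\tau))$. This function is finite, nonnegative and convex.

Let $K\subset\mathbb R^d$ be compact. The grid cubes of side $\sqrt L$ that meet $LK$ have total volume $(|K|+o(1))L^d$. Applying (3) in each of them gives, uniformly over finite $Z\subset LK$,
$$E_R(Z)\ge\theta\,\#Z-(|K|+o(1))L^de_R^*(\theta).\tag{6}$$

We use two facts from [Fe69, 3.2.18 and 3.2.39].

- For each $\delta>0$, almost all of $A$ is a countable disjoint union of $(1+\delta)$-bi-Lipschitz images of compact subsets of $\mathbb R^d$.
- A finite union of such images has Minkowski content equal to its $\mathcal H_d$ measure.

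For $\mu$-almost every $x$, the weight is finite, positive and continuous at $(x,x)$. Fix $\varphi\in C(A)$ and a small $\delta>0$. By subdivision and inner regularity, there are finitely many disjoint compact *pieces* $D_i\subset A$, with union $D$ and with $\mu(A\setminus D)$ as small as we like, that have the following properties.

- On a neighbourhood $\Omega_i$ of $D_i$ in $A$, the oscillation of $\varphi$ is at most $\delta$.
- On $\Omega_i\times\Omega_i$ we have $w^{-1/s}=(1+O(\delta))a_i$ for a constant $a_i>0$.
- There is a bijection $\psi_i$ from $D_i$ onto a compact $K_i\subset\mathbb R^d$ with $|\psi_i(x)-\psi_i(y)|=(1+O(\delta))a_i|x-y|$.

It follows that $|K_i|=(1+O(\delta))\mu(D_i)$.

**Lemma 6.** If $\nu_N\to\nu$ along a subsequence, then along that subsequence, for every $\varphi\in C(A)$,
$$\liminf H_R(X_N)\ge\int\varphi\,d\nu-\int e_R^*(\varphi)\,d\mu.\tag{7}$$

*Proof.* The proof does not use $\mu(A)=1$. Replacing $w$ by $\min(w,k)$ does not increase $H_R$, and the associated measures converge to $\mu$ in total variation as $k\to\infty$. So we may assume that $w$ is bounded. Then $\mu$ is comparable to $\mathcal H_d$ on $A$, and we choose the pieces with $\mathcal H_d(A\setminus D)\le\delta^{2d+1}$. We may also assume $H_R(X_N)\le C$.

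The following pruning is taken from [BHS14, Section 5]. First delete every point that has a neighbour within distance $\delta/L$. Each such point contributes at least $c_0\delta^{-s}$ to $NH_R$, so at most $C\delta^sN$ points are deleted.

Next put $\varepsilon=\delta^2/(2L)$ and delete the remaining points at distance more than $2\varepsilon$ from $D$. The $\varepsilon$-balls about them are disjoint, and lie in the $\varepsilon$-neighbourhood of $A$ but outside that of $D$. Since both sets have Minkowski content equal to their Hausdorff measure, this region has volume at most $C(\delta^{2d+1}+o(1))\varepsilon^{p-d}$. So at most $C\delta N$ further points are deleted.

Move each surviving point to a nearest point of $D$. Mutual distances change by factors $1+O(\delta)$, and for large $N$ a point moved to $D_i$ started in $\Omega_i$. Apply $(1+C\delta)L\psi_i$ to the points now in $D_i$, and call the result $Z_i$. If $C$ is large enough, distances in $Z_i$ are at least the original values of $L\rho$. Thus $NH_R(X_N)\ge\sum_iE_R(Z_i)$.

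Apply (6) to $Z_i\subset L(1+C\delta)K_i$, with $\theta$ a value of $\varphi$ on $D_i$. Sum over $i$, let $N\to\infty$, and then let $\delta\to0$. ∎

**Proof of (a).** Choose a subgradient $\theta$ of $e_R$ at $1$, so that $c(R)=\theta-e_R^*(\theta)$. Lemma 6 with $\varphi\equiv\theta$ gives $\liminf h_R(N)\ge c(R)$.

For the upper bound, take a periodic $Y$ of density $\tau>1$ and pieces with $\mu(A\setminus D)\le\delta$. By averaging, some translate of $Y$ has at least $\tau(1-C\delta)^dN|K_i|$ points in $(1-C\delta)LK_i$. Counting the period cells that meet this set shows that these points have energy at most $u_Y(R)(|K_i|+o(1))N$.

Pull the points back to $D_i$. For $C$ large enough, the values of $L\rho$ are at least the Euclidean distances. Different pieces do not interact for large $N$, because $w$ is bounded on $D_i\times D_j$ when $i\ne j$. For small $\delta$ there are at least $N$ points in all, and we delete the excess. Letting $\delta\to0$ gives $\limsup h_R(N)\le u_Y(R)$. Take the infimum over $Y$ and let $\tau\downarrow1$.

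**Proof of (b).** Let $\nu$ be a limit point of $\nu_N$, and let $\theta$ be as above. Let $[\tau_-,\tau_+]\ni1$ be the set on which $e_R(\tau)=c(R)+\theta(\tau-1)$. Its endpoints are the one-sided derivatives of $e_R^*$ at $\theta$. Applying (7) to $\theta+t\varphi$ gives
$$t\int\varphi\,d\nu\le\int\big(e_R^*(\theta+t\varphi)-e_R^*(\theta)\big)\,d\mu.$$
Take $\varphi\ge0$ and let $t\to0$ from each side. This yields $\tau_-\mu\le\nu\le\tau_+\mu$.

If $R\in G$, take $\theta$ from (5). Then $\tau_\pm=1$, so $\nu=\mu$. In general $e_R$ is affine on $[\tau_-,\tau_+]$, so by (2) the interval $(R\tau_-^{1/d},R\tau_+^{1/d})$ misses $G$. For large $R$, Lemma 5 applied to $[R/2,R]$ and $[R,2R]$ gives $\tau_+-\tau_-\le CR^{-\alpha}$.

**Proof of (c).** The function $J(R)=R^\alpha c(R)+PR^{-2d}$ is continuous and tends to infinity at $0$ and at $\infty$. Let $j>0$ be its minimum. By (2), for all $R,\tau>0$,
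$$R^\alpha e_R(\tau)+PR^{-2d}=\tau^2J(R\tau^{1/d})\ge j\tau^2.\tag{8}$$

Let $J_N$ be the value of (1) at $(X_N,R_N)$. By (a), $\limsup J_N\le j$. So $R_N$ is bounded away from $0$. It is also bounded above, since $H_R\ge h_{R_1}(N)\to c(R_1)>0$ for $R\ge R_1$ when $R_1$ is large and fixed.

Pass to a subsequence with $R_N\to R_*$ and $\nu_N\to\nu$. By (8),
$$e_R^*(2jR^{-\alpha}\varphi)\le R^{-\alpha}(j\varphi^2+PR^{-2d}).$$
For $R<R_*$ we eventually have $H_{R_N}\ge H_R$. Apply (7) to $2jR^{-\alpha}\varphi$ and let $R\uparrow R_*$. This gives
$$j\ge\liminf J_N\ge j\Big(2\int\varphi\,d\nu-\int\varphi^2d\mu\Big).$$
Taking $\varphi=1+t\varphi_1$ and letting $t\to0$ from each side shows that $\int\varphi_1\,d\nu=\int\varphi_1\,d\mu$ for every $\varphi_1\in C(A)$. ∎

## 4. Preliminaries in the smooth setting

Give $A$ the Riemannian metric $w(x,x)^{-2/s}g_{\rm Eucl}$, whose volume measure is $\mu$. By Nash's isometric embedding theorem [Na56], we may identify this manifold with a smooth submanifold $M\subset\mathbb R^{p'}$. From now on $|x-y|$ is the distance in $\mathbb R^{p'}$. For a sphere with constant weight we take $M$ to be a round sphere, so that $\rho=|x-y|$.

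Let $x$ and $y$ be the points at times $\pm t/2$ on a unit-speed geodesic. Then $\rho(x,y)^2$ and $|x-y|^2$ are smooth even functions of $t$, so both equal $t^2+O(t^4)$. Hence $\rho$, $|x-y|$ and geodesic distance are globally comparable, and agree up to factors $1+O(|x-y|^2)$.

We dilate to $M_L=LM$, whose volume measure $m$ has total mass $N$. We dilate $\rho$ and all configurations as well. Thus
$$NH_R(X)=\sum_{x\ne y}f_R(\rho(x,y))\qquad(X\subset M_L).$$
The measures $\mu$ and $\nu_N$ remain on $M$. We often use the bound $|tf_R'(t)|\le Ct^{-s}$, which is uniform in $R$.

**Separation.** We recall the argument of [KS98]. If $Z\subset M_L$ has at most $N$ points, the balls of a small fixed radius about them cover at most half of $M_L$. Averaging over the complement gives a point $x$ with
$$\sum_{z\in Z}\rho(x,z)^{-s}\le C.\tag{9}$$
So a point can always be added at bounded energy cost. Moving one point of a minimizer to such a position cannot lower the energy, so every point of a minimizer has bounded potential.

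Consequently, minimizers whose cutoff radii are bounded below by a positive constant are *separated*: their mutual distances in $M_L$ are at least a constant $c_0$. In a separated set, each point has at most $Ct^d$ other points within distance $t$, and
$$\sum_{y\ne x,\ |x-y|\ge t}|x-y|^{-s}\le C(1+t)^{-\alpha}\qquad(t\ge0).\tag{10}$$

**Normal charts.** A normal chart on $M_L$ is a map $\phi=U\circ\exp_a^{-1}$, where $U:T_aM_L\to\mathbb R^d$ is a linear isometry. Let $1\le\ell\le L^{2/3}$. Within distance $O(\ell)$ of $a$, the metric in this chart is $\delta_{ij}+O(\ell^2/L^2)$ and the Christoffel symbols are $O(\ell/L^2)$. Since $\ell^3\le L^2$, we obtain the following in that region.

**(N1)** The chart preserves volume, and each of the three distances above, up to factors $1+O(1/\ell)$.

**(N2)** For $|\xi|=O(\ell)$, we have $\phi(\exp_x\xi)=\phi(x)+U\Pi\xi+O(1)$, where $\Pi$ is parallel transport from $x$ to $a$ along the shortest geodesic.

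Property (N2) follows by integrating the geodesic and parallel transport equations. Each contributes an error $O(\ell^3/L^2)$.

A *random chart* is obtained by choosing $a$ with law $m/N$ and then choosing $U$ uniformly.

**(N3)** Fix $x$ and a unit vector $\xi\in T_xM_L$. For a random chart, the pair $(v,u)=(\phi(x),U\Pi\xi)$ has density $(1+O(1/\ell))/N$ with respect to $dv\,du$ on $\{|v|\le C\ell\}$.

Here and below, $du$ is the uniform probability measure on a unit sphere. To prove (N3), note that given $a$, the isometry $U'=U\Pi$ on $T_xM_L$ is uniform. So it is independent of $a$. Now use $\phi(x)=-U'\exp_x^{-1}(a)$ and (N1).

**The mean-field energy.** Define
$$I_R(L)=\frac1N\iint_{|x-y|\ge1}f_R(\rho)\,dm\,dm,\qquad I_R=\int_{v\in\mathbb R^d,\,|v|\ge1}f_R(|v|)\,dv.$$
In geodesic polar coordinates on $M_L$, distances and volume at radius $t$ differ from their flat values by factors $1+O(t^2/L^2)$. Hence
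$$I_R(L)=I_R+O(1/L)\qquad\text{if $R$ is bounded or $\alpha>1$.}\tag{11}$$

On $M$, the same coordinates give $\rho^{-s}d\mu=\mathcal H_{d-1}(\mathbb S^{d-1})\,t^{-1-\alpha}(1+O(t^2))\,dt\,du$. So for $\alpha<2$ the limit defining $V$ exists, with error $O(\varepsilon^{2-\alpha})$. Replacing the condition $\rho\ge\varepsilon$ by $|x-y|\ge\varepsilon$ causes an error of the same order. Taking $\varepsilon=1/L$ gives
$$I_\infty(L)=I_\infty+VL^{-\alpha}+O(L^{-2})\qquad(\alpha<2).\tag{12}$$

## 5. Transplanting a configuration

We build a competitor with $N'$ points out of independent random patches of a configuration with $N$ points. Either number may be the larger one. This will give both the upper and the lower bound in Theorem 2.

Let $L'=N'^{1/d}$, and let $\ell$ be large with $\ell\le\min(L,L')^{2/3}$. Put
$$\lambda=\frac{2\log\ell}{\ell},\qquad \chi(t)=\int_M\int_{u\in T_zM,\ |u|=1}e^{-\lambda t\|u\|_1}\,du\,d\mu(z),$$
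where $\|\cdot\|_1$ is the $\ell^1$ norm on $\mathbb R^{p'}$. The function $\chi$ is decreasing, and $\chi(t)\le\ell^{-2}$ for $t\ge\ell$. For an $N$-point set $X\subset M_L$ define
$$S(X)=\frac1N\sum_{x\ne y\in X}(f_R\chi)(|x-y|)-\int_{|v|\ge1}(f_R\chi)(|v|)\,dv.$$

**Lemma 7.** If $X$ is separated, then uniformly in $R\in(0,\infty]$,
$$h_R(N')-I_R(L')\le S(X)+C\lambda.$$

*Proof.* **Step 1: a random partition.** Cut each coordinate axis of $\mathbb R^{p'}$ at the points of an independent Poisson process of intensity $\lambda$. This divides space into boxes. Write $z\sim z'$ if $z$ and $z'$ lie in the same box. Then
$$\mathbb P(z\sim z')=e^{-\lambda\|z-z'\|_1}.$$

Call a box *small* if all its sides have length at most $\ell$. Its *core* consists of the points at distance at least $K_0$ from its complement, where $K_0\ge1$ is a large constant. A given side of the box containing a given point exceeds $\ell$ with probability at most $2e^{-\lambda\ell/2}=2/\ell$. So the volume $\Delta$ of the part of $M_{L'}$ outside the cores of small boxes satisfies $\mathbb E\Delta\le C\lambda N'$.

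**Step 2: filling the boxes.** Fix the partition. For each small box $Q$ meeting $M_{L'}$, choose a normal chart $\psi_Q$ centred at a point $z_Q\in Q\cap M_{L'}$. Take independent random charts $\phi_Q$ on $M_L$. Define $T_Q=\psi_Q^{-1}\circ\phi_Q$ on the ball of radius $C\ell$ about the centre of $\phi_Q$, with $C$ large. Let $Z_Q$ be the part of $T_Q(X)$ in the core of $Q$, and let $Z=\bigcup_QZ_Q$.

The set $Z$ is separated. Let $\bar n$ and $\bar E$ be the expectations, over the charts, of $\#Z$ and of $\sum_{z\ne z'\in Z}f_R(\rho(z,z'))$.

By (N1) and (N3), $Z_Q$ has intensity $1+O(1/\ell)$ with respect to $m$ on the core of $Q$. Thus
$$\bar n\ge N'-\Delta-CN'/\ell.\tag{13}$$
By independence, the pairs in different boxes contribute to $\bar E$ at most
$$(1+C/\ell)\iint_{|z-z'|\ge1,\ z\not\sim z'}f_R(\rho)\,dm\,dm.\tag{14}$$

Now fix distinct $x,y\in X$ at geodesic distance $t$. They can both be mapped into one small box only if $t\le C\ell$. In that case, by (N1), their images have interaction at most $f_R(|x-y|)+C\ell^{-1}|x-y|^{-s}$.

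Apply (N3) to $\phi_Q$, and (N1) and (N2) to both charts. This gives
$$T_Qx=z,\qquad T_Qy=\exp_z(tu)+O(1),$$
where the unit tangent vector $(z,u)$ has density $(1+O(1/\ell))/N$ with respect to $dm\,du$ for $z\in Q$. Choose $K_0$ larger than this $O(1)$. If $T_Qy$ is in the core of $Q$, then $\exp_z(tu)\in Q$. Therefore
$$\sum_Q\mathbb P(T_Qx,\,T_Qy\in Z_Q)\le\frac{1+C/\ell}{N}\iint\mathbf 1[z\sim\exp_z(tu)]\,dm(z)\,du.\tag{15}$$

**Step 3: obtaining exactly $N'$ points.** With the partition still fixed, we claim that some deterministic set has at least $\bar n-C\ell^d$ points and energy at most $\bar E+C\ell^d$. We use a form of pipage rounding [AS04].

Group the boxes into *blocks* according to which cube of the grid $\ell\mathbb Z^{p'}$ contains $z_Q$. A block has diameter $O(\ell)$ and carries at most $C\ell^d$ points. A ball of radius $r\ge\ell$ meets at most $C(r/\ell)^d$ blocks. Hence there is a constant $k_0$ such that, among any $k\ge k_0$ blocks, two are at distance at least $c_0\ell k^{1/d}$.

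The configurations in different blocks are independent. For one block, consider its number of points and the conditional expectation of the total energy given its configuration. These form a bounded random vector in $\mathbb R^2$. By Carathéodory's theorem, its mean lies in a triangle, possibly degenerate, whose vertices are possible values. Lower the second coordinate until an edge is reached. This replaces the law of the block by a law on at most two configurations, preserving the expected number and not increasing the expected energy. Do this for each block in turn, keeping the blocks independent.

Each block is now described by a probability $\sigma_i\in[0,1]$. The expected number is affine in $\sigma=(\sigma_i)$. The expected energy is a quadratic polynomial in $\sigma$ that is affine in each variable.

Suppose that $k\ge k_0$ of the $\sigma_i$ lie in $(0,1)$. Choose two of them whose blocks are at distance at least $c_0\ell k^{1/d}$. Vary these two along a line that preserves the expected number, in a direction in which the initial derivative of the expected energy is nonpositive. Stop when one of them reaches $0$ or $1$. The expected energy increases by at most the absolute value of the mixed coefficient, which is at most
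$$C\ell^{2d}(\ell k^{1/d})^{-s}\le C\ell^dk^{-s/d}.$$
Each step decreases $k$, and $\sum_k k^{-s/d}<\infty$. When fewer than $k_0$ random blocks remain, empty them. This proves the claim.

Now delete points, or add points using (9), to reach exactly $N'$. Since $d\ge2$, we have $\ell^d/N'\le(\ell/L')^2\le1/\ell$. With (13), this gives
$$N'h_R(N')\le\bar E+C\Delta+CN'/\ell.\tag{16}$$

**Step 4: averaging over the partition.** Insert the bounds of Step 2 into (16) and take expectations.

The measure $dm\,du$ is invariant under the geodesic flow. Also, for $t\le C\ell$,
$$\exp_z(tu/2)-\exp_z(-tu/2)=tu+O(t^3/L'^2)=tu+O(1).$$
Consequently
$$\iint e^{-\lambda\|z-\exp_z(tu)\|_1}\,dm\,du=(1+O(\lambda))N'\chi(t).\tag{17}$$
Since $\chi(t)\le\chi(|x-y|)$, estimates (15), (17) and (10) bound the contribution of pairs in the same box by
$$\frac{N'}N\sum_{x\ne y}(f_R\chi)(|x-y|)+C\lambda N'.$$

The expectation of (14) is
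$$(1+C/\ell)\Big(N'I_R(L')-\iint_{|z-z'|\ge1}f_R(\rho)\,e^{-\lambda\|z-z'\|_1}dm\,dm\Big).$$
Restrict the last integral to geodesic distances at most $\ell$. Polar coordinates, (N1) and (17) show that it is at least
$$N'\int_{1\le|v|\le\ell}f_R\chi\,dv-C\lambda N'.$$
Finally, $\int_{|v|>\ell}f_R\chi\,dv\le C\ell^{-2}$ and $\mathbb E\Delta\le C\lambda N'$. Adding these estimates and dividing by $N'$ proves the lemma. ∎

## 6. Proof of Theorem 2(a), (b) and the Corollary

In this section $R$ either lies in a fixed compact subset of $(0,\infty)$ or equals $\infty$.

The Poisson partition was chosen so that the part of the Riesz kernel lost by cutting is positive definite. Using positive definiteness of such a localization error is an idea of Conlon, Lieb and Yau [CLY88] and of Graf and Schenker [GS95].

**Lemma 8.** If $X\subset M_L$ minimizes $H_R$, then
$$S(X)\le h_R(N)-I_R(L)+C\lambda+\eta_N,$$
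where $\eta_N=o(L^{-\alpha})$ is independent of $\ell$. One may take $\eta_N=0$ if $R<\infty$, if $\alpha>1$, or for a sphere with constant weight.

*Proof.* Polar coordinates for distances up to $\ell$, and the bound $\chi\le C\ell^{-2}$ beyond that, give
$$\frac1N\iint_{|x-y|\ge1}(f_R\chi)(|x-y|)\,dm\,dm=\int_{|v|\ge1}f_R\chi\,dv+O(\lambda).$$
For a kernel $F$ put
$$\mathcal D(F)=\frac1N\Big(\sum_{x\ne y\in X}F(x,y)-\iint_{|x-y|\ge1}F\,dm\,dm\Big).$$
It suffices to prove $\mathcal D(F)\ge-C\lambda-\eta_N$ for $F=f_R(\rho)-(f_R\chi)(|x-y|)$.

With $t=|x-y|\le CL$, we have
$$|F|\le C(\lambda t+t^2/L^2)t^{-s}\le C\lambda t^{1-s}.$$
If $R<\infty$, then also $F=0$ for $t>CR$. So when $\alpha>1$ or $R<\infty$, separation gives $\mathcal D(F)=O(\lambda)$.

It remains to treat $R=\infty$ and $\alpha\le1$. Write $F=W+g(|x-y|)$, where
$$W=\rho^{-s}-|x-y|^{-s},\qquad g(t)=t^{-s}(1-\chi(t)).$$

*The term $W$.* Regarding $W$ as a kernel on $M$ on the right side, scaling gives
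$$\mathcal D(W)=L^{-\alpha}\Big(\iint_{x\ne y}W\,d\nu_N\,d\nu_N-\iint_{|x-y|\ge1/L}W\,d\mu\,d\mu\Big).$$
On $M$, the kernel $W$ is continuous off the diagonal and is $O(|x-y|^{2-s})$. By separation, pairs at distance at most $\delta$ contribute $O(\delta^{2-\alpha})$ to either integral. The poppy-seed bagel theorem gives $\nu_N\to\mu$. Hence $\mathcal D(W)=o(L^{-\alpha})$. On the sphere, $W=0$.

*The term $g$.* We have $(1-e^{-at})/t=\int_0^ae^{-\sigma t}d\sigma$. So $(1-\chi(t))/t$ is the Laplace transform of a positive measure. The same holds for $t^{1-s}$, and hence for their product $g$.

Put $k(t)=g(t+1)$. This is the Laplace transform of a finite positive measure. Each kernel $e^{-\sigma|x-y|}$ is positive definite on $\mathbb R^{p'}$, so $k(|x-y|)$ is continuous and positive definite.

The definition of $\chi$ gives $|g'(t)|\le C\min(\lambda t^{-s},t^{-s-1})$. Thus
$$k(0)\le C\lambda,\qquad 0\le g(t)-k(t)\le C\lambda t^{-s},\qquad |k'(t)|\le Ct^{-s-1}.$$
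Replace $g$ by $k$, include the diagonal, and use positive definiteness:
$$\begin{aligned}
\mathcal D(g)&\ge N\iint k(L|x-y|)\,(d\nu_N\,d\nu_N-d\mu\,d\mu)-C\lambda\\
&\ge2N\iint k(L|x-y|)\,d\mu(y)\,d(\nu_N-\mu)(x)-C\lambda.
\end{aligned}$$

Define
$$B_N(r)=\int\mu\{y:|x-y|\le r\}\,d(\nu_N-\mu)(x).$$
Writing $k(Lt)=-\int_t^\infty Lk'(Lr)\,dr$, we obtain
$$\mathcal D(g)\ge-C\lambda-CL^{-\alpha}\int_0^\infty r^{-s-1}|B_N(r)|\,dr.$$

Let $\omega_d$ be the volume of the unit ball in $\mathbb R^d$. Uniformly in $x$, we have $\mu\{y:|x-y|\le r\}=\omega_dr^d+O(r^{d+2})$. Hence $|B_N(r)|\le C\min(r^{d+2},1)$. Since $\nu_N\otimes\mu\to\mu\otimes\mu$, we also have $B_N(r)\to0$ for all but countably many $r$. By dominated convergence the last integral tends to $0$, and it does not depend on $\ell$. On the sphere, $B_N\equiv0$. ∎

Lemmas 7 and 8 give, whenever $\ell\le\min(L,L')^{2/3}$,
$$h_R(N')-I_R(L')\le h_R(N)-I_R(L)+C\frac{\log\ell}\ell+\eta_N.$$
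As $N\to\infty$, the quantity $h_R(N)-I_R(L)$ tends to $c(R)-I_R$. This follows from (11) and (12), together with Theorem 1(a) or, for $R=\infty$, the poppy-seed bagel theorem.

First fix $N'$, take $\ell=L'^{2/3}$, and let $N\to\infty$. Then fix $N$, take $\ell=L^{2/3}$, and let $N'\to\infty$. The two resulting inequalities are
$$-CL^{-2/3}\log L-\eta_N\le h_R(N)-c(R)-\big(I_R(L)-I_R\big)\le CL^{-2/3}\log L.$$
With (11) and (12), this proves Theorem 2(a) and (b).

For the Corollary, take $A=\mathbb S^d$ and $w\equiv\mathcal H_d(\mathbb S^d)^{s/d}$, so that $\eta_N=0$. The distance between two independent uniform points of $\mathbb S^d$ has a density $\pi(t)=a t^{d-1}+O(t^{d+1})$, where $a=\mathcal H_{d-1}(\mathbb S^{d-1})/\mathcal H_d(\mathbb S^d)$. For any $\varepsilon\in(0,2)$, the analytic continuation of $\int_0^2t^{-s}\pi(t)\,dt$ to $d<s<d+2$ is
$$V_s(\mathbb S^d)=\int_\varepsilon^2t^{-s}\pi(t)\,dt-\frac{a\,\varepsilon^{-\alpha}}{\alpha}+\int_0^\varepsilon t^{-s}\big(\pi(t)-at^{d-1}\big)dt.$$
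Letting $\varepsilon\to0$ shows that $V=wV_s(\mathbb S^d)$. The unweighted minimal energy is $N^qh_\infty(N)/w$, and the Corollary follows. ∎

## 7. Local densities: proofs of Theorem 3 and Theorem 2(c)

Let $X\subset M_L$ be a separated $N$-point set, and let $t\le L^{2/3}$ be large. For a random chart $\phi$ with centre $a$, put
$$Z=\phi(X)\cap[0,t]^d,\qquad \tau=t^{-d}\#Z,\qquad \bar\tau(a)=\mathbb E[\tau\mid a].$$
By separation $\tau\le C$, and by (N3) $\mathbb E\tau=1+O(1/t)$.

Let $\beta(t)=1/t$ if $R$ is bounded. If $R=\infty$, let $\beta(t)$ be $t^{-\alpha}$, $t^{-1}\log t$ or $t^{-1}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

**Lemma 9.** We have
$$\mathbb E\,e_R(\tau)\le H_R(X)+C\beta(t).\tag{18}$$
For every Borel set $B\subset M_L$,
$$|\#(X\cap B)-m(B)|\le\int_B|\bar\tau-1|\,dm+C\,m(\partial_{Ct}B)+\frac Ct\,\#(X\cap B).\tag{19}$$

*Proof.* By (N1), (N3) and (10), $\mathbb E\,E_R(Z)\le t^d(H_R(X)+C/t)$.

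Repeat $Z$ with period $t+1$. The resulting set is separated. For each integer $i\ge0$, at most $Ct^{d-1}$ points of $Z$ have distance between $i$ and $i+1$ from the boundary of the cube. Each of them has interaction at most $C(1+i)^{-\alpha}$ with the other copies, and none if $i>R$. Hence
$$(t+1)^de_R\big(\tau t^d/(t+1)^d\big)\le E_R(Z)+Ct^d\beta(t).$$
The functions $e_R$ are convex, nondecreasing and at most $C_{s,d}\tau^q$. So they are uniformly Lipschitz on bounded intervals, and (18) follows.

For (19), write
$$\int_B\bar\tau\,dm=\sum_{x\in X}Nt^{-d}\,\mathbb P\big(a\in B,\ \phi(x)\in[0,t]^d\big).$$
Every summand is $O(1)$. If $x\notin\partial_{Ct}B$, the summand equals $(1+O(1/t))\mathbf 1_B(x)$. By separation, the number of remaining points is at most $C\,m(\partial_{Ct+1}B)$. ∎

Since $q>2$, we have
$$e_\infty(\tau)=C_{s,d}\tau^q\ge C_{s,d}\big(1+\tfrac q2(\tau^2-1)\big).$$
So (18) with $R=\infty$ gives
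$$\mathbb E(\tau-1)^2\le C\big(H_\infty(X)-C_{s,d}\big)_++C\beta(t).\tag{20}$$
For separated $X$ and $R\ge1$, dyadic summation gives $0\le H_\infty(X)-H_{R\zeta}(X)\le CR^{-\alpha}$. Thus a minimizer $X$ of $H_{R\zeta}$ satisfies
$$H_\infty(X)\le h_\infty(N)+CR^{-\alpha}.\tag{21}$$

**Proof of Theorem 3.** Take $t=L^{2/3}$. By (19) and the Cauchy–Schwarz inequality,
$$|\nu_N(B)-\mu(B)|\le\big(\mathbb E(\tau-1)^2\big)^{1/2}+C(1+\Lambda)L^{-1/3}.$$
It remains to show that $\mathbb E(\tau-1)^2\le C\delta_N^2$.

In case (i), combine (5), (18) and Theorem 2(a).

In case (ii), $R_N$ stays in a compact subset of $(0,\infty)$ and $X_N$ minimizes $H_{R_N}$, so $X_N$ is separated. Theorem 2(a), applied at a minimum point of $J$, gives $J_N\le j+C\delta_N^2$. By (8) and (18), $j\,\mathbb E\tau^2\le J_N+C/t$. Now use $\mathbb E\tau=1+O(1/t)$.

In case (iii), combine (20), (21) and Theorem 2(b). ∎

**Proof of Theorem 2(c).** Write $R=R_N$. The difference $h_\infty(N)-h_{R\zeta}(N)$ lies between the values of $H_\infty-H_{R\zeta}$ at a minimizer of $H_\infty$ and at a minimizer of $H_{R\zeta}$. So it suffices to evaluate $H_\infty(X)-H_{R\zeta}(X)$ when $X$ minimizes either energy. In both cases $H_\infty(X)\to C_{s,d}$ by (21), and hence $\nu_N\to\mu$.

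Let $n_x(r)=\#\{y\in X:0<\rho(x,y)\le r\}$. We claim that
$$\frac1N\sum_{x\in X}\big|r^{-d}n_x(r)-\omega_d\big|\to0\qquad\text{whenever }r\to\infty,\ r=o(L).\tag{22}$$
At these scales $\rho$ and geodesic distance agree up to a factor $1+o(1)$, so it suffices to count points in geodesic balls $B(x,r)$.

Fix $t$, apply (19) to these balls, and average over $x\in X$. By separation, each point of $M_L$ lies in at most $Cr^d$ of the balls. Also $m(\partial_{Ct}B(x,r))\le Ctr^{d-1}$. By (20), the upper limit of the average in (22) is at most $C\sqrt{\beta(t)}+C/t$, where $\beta$ is the function for the untruncated energy. Letting $t\to\infty$ proves (22).

Next, in the term of $H_{R\zeta}$ indexed by $(x,y)$, replace $\zeta(x,y)$ by $\zeta_x=\zeta(x,x)$. Only terms with $\rho\le CR=o(L)$ change, and each changes by at most $o(1)(\rho/R)^b\rho^{-s}$. So $H_{R\zeta}(X)$ changes by $o(R^{-\alpha})$.

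Put $\Psi_x(u)=(1-\Phi(u/\zeta_x))u^{-s}$. Integration by parts gives
$$R^\alpha\big(H_\infty(X)-H_{R\zeta}(X)\big)=\frac1N\sum_{x\in X}\int_0^\infty(-\Psi_x'(u))\,R^{-d}n_x(Ru)\,du+o(1).$$
We have $R^{-d}n_x(Ru)\le Cu^d$ and $|\Psi_x'(u)|\le C\min(u^b,1)u^{-s-1}$. The product of these bounds is integrable because $0<\alpha<b$. By (22) and dominated convergence, we may replace $R^{-d}n_x(Ru)$ by $\omega_du^d$. The integral then equals
$$\int_{\mathbb R^d}\Psi_x(|v|)\,dv=\kappa\,\zeta_x^{-\alpha}.$$
Averaging over $x$ and using $\nu_N\to\mu$ completes the proof. ∎
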